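\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[A short proof of global regularity]{A short proof of global regularity for 1D barotropic Navier-Stokes equations with degenerate viscosity and two far-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\subjclass[2020]{35Q35, 76N10}
\keywords{Global smooth solution, 1D barotropic Navier-Stokes system, Degenerate viscosity, Mass coordinates}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kang and Vasseur on global smooth solutions of the one-dimensional barotropic Navier-Stokes system, with viscosity $\rho^\alpha$, pressure $\rho^\gamma$, and possibly different states at $\pm\infty$. After one energy estimate, all the bounds on the density are read from a single identity in mass coordinates. Higher regularity follows from translation invariance, with no further estimate. The proof needs no approximation of the viscosity, no Bresch-Desjardins entropy inequality, and no earlier existence theorem for the nonlinear system. It also shows that the hypotheses $\gamma\le\alpha+1$ and $\partial_xu_0\le\rho_0^{\gamma-\alpha}$ can be dropped.
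\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The density $\rho$ and the velocity $u$ of a viscous barotropic gas on the line satisfy
\beq\label{NS}
\left\{\begin{array}{l}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2)_x+p(\rho)_x=(\mu(\rho)u_x)_x.
\end{array}\right.
\eeq
We take power laws for the pressure and the viscosity:
\beq\label{laws}
p(\rho)=\rho^\gamma,\qquad \mu(\rho)=\rho^\alpha,\qquad \alpha>0.
\eeq
The viscosity thus vanishes with the density, and a proof of global regularity has to rule out both vacuum and concentration.

For constant viscosity, the theory for large data goes back to Kanel' \cite{Ka} and Kazhikhov-Shelukhin \cite{KS}, and different states at $\pm\infty$ were treated by Hoff \cite{Hoff}. For degenerate viscosity, Mellet-Vasseur \cite{MV} obtained global strong solutions when $\alpha<1/2$, by means of the Bresch-Desjardins entropy \cite{BD}. Haspot \cite{Ha} covered $1/2<\alpha\le1$. On the torus, Constantin-Drivas-Nguyen-Pasqualotto \cite{CDNP} reached arbitrarily large $\alpha$, for $H^k$ data with
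\beq\label{KV-hyp}
\gamma>1,\qquad \alpha\le\gamma\le\alpha+1,\qquad k\ge4,\qquad \partial_xu_0\le\rho_0^{\gamma-\alpha}.
\eeq
Their tool is a maximum principle for the active potential $\mu(\rho)u_x-p(\rho)$. Burtea-Haspot \cite{BH} introduced another quantity, the effective pressure. It requires no sign condition on the data, and gives global solutions for $\alpha>1/2$, $\gamma\ge\max(1,\alpha)$, with the same state at both ends of the line. Pescatore \cite{Pe} recently adapted it to periodic flows with friction.

Kang-Vasseur \cite[Theorem 1.1]{KV} proved global existence and uniqueness under \eqref{KV-hyp} on the line, with two far-fields. They modify the viscosity near the vacuum so that the global theorem of \cite{MV} applies, and estimate the derivatives of the approximate solutions by induction on the order, following \cite{CDNP}. They then control the error that the modification creates in the maximum principle, and return to the entropy estimates of \cite{MV} for the remaining uniform bounds.

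The purpose of this article is to prove their theorem without any of these steps. Apart from calculus in Banach and Sobolev spaces, the only result we quote is the solvability of a linear heat equation.

\subsection{Main results}
Given $\rho_\pm>0$ and $u_\pm\in\bbr$, fix smooth monotone functions $\bar\rho,\bar u$ with $(\bar\rho,\bar u)(x)=(\rho_\pm,u_\pm)$ for $\pm x\ge1$.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and $\gamma\ge\max(1,\alpha)$, and let $k\ge3$ be an integer. Suppose that
\beq\label{data}
\rho_0-\bar\rho\in H^k(\bbr),\qquad u_0-\bar u\in H^k(\bbr),\qquad \inf_\bbr\rho_0>0.
\eeq
Then \eqref{NS}-\eqref{laws} has exactly one global solution with initial value $(\rho_0,u_0)$ such that, for every $T>0$,
\beq\label{class}
\begin{aligned}
&\rho-\bar\rho\in L^\infty(0,T;H^k(\bbr)),\\
&u-\bar u\in L^\infty(0,T;H^k(\bbr))\cap L^2(0,T;H^{k+1}(\bbr)).
\end{aligned}
\eeq
Its density satisfies $\underline\kappa(T)\le\rho\le\overline\kappa(T)$ on $[0,T]\times\bbr$, for some positive constants $\underline\kappa(T)$ and $\overline\kappa(T)$.
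\end{theorem}

\begin{remark}
The theorem of Kang-Vasseur is the special case in which \eqref{KV-hyp} also holds. The wider range of Theorem \ref{thm:main} comes from using the effective pressure of \cite{BH} in place of the active potential.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Idea of Proof}
Let $y$ be the mass coordinate, $U(t,y)$ the velocity, $P=\rho^\gamma$ and $m=\rho^\alpha/\alpha$. The momentum equation, integrated in time, becomes
\[
\partial_y\Big(m+\int_0^tP\,ds\Big)=m_0'+U_0-U.
\]
The energy estimate bounds the right-hand side in $L^2$. We then use the identity three times.
\begin{itemize}
\item \emph{Integrated in $y$}, it bounds the density from above, once we have a nearby particle that is never strongly compressed. There is always such a particle, because each compressed particle dissipates a fixed amount of energy.
\item \emph{Differentiated in $y$}, it bounds the density from below, because $P$ is a convex function of $m$.
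\item \emph{As it stands}, it is a linear integral equation for $m_y$, which it bounds in $L^2$.
\end{itemize}
An $L^2$ bound on $U_y$ follows at once, and nothing more has to be estimated. Indeed, the local $H^1$ solution depends smoothly on its data, and the equations commute with translations. So the solution has as many derivatives as the data.

The identity is the equation for the effective velocity $U+m_y$, which underlies \cite{Ka,BD,Ha}. Integrating it in space is the method of \cite{KS}; see \cite{LLW} for a version on the line with density-dependent viscosity. What shortens the argument here is the choice of the base point through the dissipation. The second use is the argument of Burtea-Haspot \cite{BH}, written in mass coordinates. Obtaining regularity from an invariance of the equation is Angenent's parameter trick \cite{An}; see \cite{EPS} for space translations.

\subsection{Mass coordinates and local solutions}
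We write $\|\cdot\|$ for the norm of $L^2(\bbr)$ and $\|\cdot\|_\infty$ for that of $L^\infty(\bbr)$. Let $X_0$ be the inverse of $x\mapsto\int_0^x\rho_0$, and put
\[
v_0=1/\rho_0(X_0),\qquad U_0=u_0(X_0).
\]
Then $X_0'=v_0$. By \eqref{data} and the chain rule, $v_0,1/v_0,U_0$ are bounded and $v_0',U_0'\in H^{k-1}$. For the specific volume $v$ and the velocity $U$, the system reads
\beq\label{L}
v_t=U_y,\qquad U_t=\big(a(v)U_y-P(v)\big)_y,\qquad (v,U)|_{t=0}=(v_0,U_0),
\eeq
where $a(v)=v^{-1-\alpha}$ and $P(v)=v^{-\gamma}$. We solve \eqref{L} first, and go back to \eqref{NS} in Section \ref{sec:end}.

Let $\cA=\{f\in L^\infty:f'\in L^2\}$, with the norm $\|f\|_\cA=\|f\|_\infty+\|f'\|$, and let
\[
Z_T=C([0,T];L^2)\cap L^2(0,T;H^1),
\]
with the sum of the two norms. A \emph{strong solution} on $[0,T]$ is a continuous distributional solution of \eqref{L} with $U_y\in Z_T$ and $\inf v>0$. We set
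\[
N(v,U)=\|v\|_\cA+\|1/v\|_\infty+\|U_y\|.
\]

\begin{proposition}\label{prop:local}
Let $v_0,U_0\in\cA$ satisfy $v_0>0$ and $N(v_0,U_0)\le M$. Then \eqref{L} has a strong solution on $[0,T]$, where $T>0$ depends only on $M,\alpha,\gamma$. Strong solutions are unique on any time interval. If $v_0',U_0'\in H^{k-1}$, then, with the same $T$,
\beq\label{reg}
v-v_0,\ U-U_0\in C([0,T];H^k),\qquad U_y\in L^2(0,T;H^k).
\eeq
\end{proposition}

The proof is in Appendix \ref{app}. Let $[0,T^*)$ be the maximal interval on which a solution exists and satisfies \eqref{reg} for all $T<T^*$. Restarting at a time close to $T^*$, we see that
\beq\label{crit}
T^*<\infty\quad\Longrightarrow\quad \sup_{t<T^*}N(v(t),U(t))=\infty.
\eeq
Since $k\ge3$, the functions $v,1/v,U$ and their first two $y$-derivatives are continuous and bounded on $[0,T]\times\bbr$ for each $T<T^*$. The position of the particle $y$ is
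\[
X(t,y)=X_0(y)+\int_0^tU(s,y)\,ds.
\]
It satisfies $X_t=U$ and $X_y=v$, so $X(t,\cdot)$ is a diffeomorphism of $\bbr$.

Until Section \ref{sec:end}, we fix a finite $T\le T^*$ and work on $[0,T)$. The positive constants $c,C$ depend only on $T,\alpha,\gamma,\bar u$ and the initial data.

\subsection{Energy estimate}
As in \cite{Hoff,MV}, the velocity is compared with a profile that is fixed in the Eulerian frame.

\begin{lemma}\label{lem:energy}
We have
\[
\sup_{t<T}\|U(t)-U_0\|^2+\int_0^T\!\!\int_\bbr a(v)U_y^2\,dy\,dt\le C.
\]
\end{lemma}

\begin{proof}
Put $\tilde U=\bar u(X)$, $W=U-\tilde U$, $P_0=P(v_0)$, and
\[
Q(v)=\int_{v_0}^v\big(P_0-P(s)\big)\,ds,\qquad E(t)=\int_\bbr\Big(\frac{W^2}2+Q(v)\Big)dy.
\]
The derivatives $\tilde U_t=\bar u'(X)U$ and $\tilde U_y=\bar u'(X)v$ vanish outside the bounded interval $I=I(t)=\{y:|X(t,y)|\le1\}$, and $\int_Iv\,dy=2$. We have $W(0)\in L^2$ by \eqref{data}. Hence, by \eqref{reg}, $W$ and $v-v_0$ belong to $C([0,T);H^1)\cap C^1([0,T);L^2)$, which justifies the computations below.

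As $Q$ is convex and nonnegative,
\[
Q(v)\ge Q(2v)-vQ'(2v)\ge v\big(2^{-\gamma}P(v)-P_0\big).
\]
Thus $vP\le C(v+Q)$. Since $\gamma\ge\max(1,\alpha)$, both $v^{-1}$ and $v^{-\alpha}$ are at most $1+P$, so that $1+v^2a\le2(v+vP)$. It follows that
\beq\label{onI}
\int_I(1+vP+v^2a)\,dy\le C(1+E),
\eeq
and in particular
\beq\label{Ut}
\|\tilde U_t\|^2\le C\big(\|W\|^2+|I|\big)\le C(1+E).
\eeq
By \eqref{L}, $W_t=(aU_y-P+P_0)_y-P_0'-\tilde U_t$ and $Q_t=(P_0-P)U_y$. Integrating by parts, and then using Young's inequality with \eqref{onI} and \eqref{Ut}, we get
\begin{align*}
E'+\int_\bbr aU_y^2\,dy
&=\int_I\bar u'(X)\,v\,(aU_y-P+P_0)\,dy-\int_\bbr W(P_0'+\tilde U_t)\,dy\\
&\le\frac12\int_\bbr aU_y^2\,dy+C(1+E).
\end{align*}
Gr\"onwall's lemma bounds $E$ and $\iint aU_y^2$. Finally, $U-U_0=W-W(0)+\int_0^t\tilde U_t\,ds$ is bounded in $L^2$ by \eqref{Ut}.
\end{proof}

Now let $m=m(v)=v^{-\alpha}/\alpha$ and $m_0=m(v_0)$. Since $m_t=-aU_y$, the second equation of \eqref{L} is $U_t+(m_t+P)_y=0$. Integration in time gives the identity announced above:
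\beq\label{key}
G_y=m_0'+U_0-U,\qquad\mbox{where }\ G=m+\int_0^tP\,ds.
\eeq
By Lemma \ref{lem:energy},
\beq\label{Gy}
\sup_{t<T}\|G_y(t)\|\le C.
\eeq

\subsection{Upper bound for the density}

\begin{proposition}\label{prop:upper}
There is a constant $\underline v>0$ such that $v\ge\underline v$ on $[0,T)\times\bbr$.
\end{proposition}

\begin{proof}
Let $\delta=\frac12\min(1,\inf v_0)$, and consider the open set
\[
S=\{y:\ v(t,y)<\delta\ \mbox{ for some }t<T\}.
\]
If $y\in S$, then $v(\cdot,y)$ crosses the interval $[\delta,2\delta]$, on which $a\ge1$. Since $v_t=U_y$, the Cauchy-Schwarz inequality gives
\[
\delta^2\le T\int_0^T(aU_y^2)(t,y)\,dt.
\]
Integrating over $S$ and using Lemma \ref{lem:energy}, we find $|S|<L$ for some constant $L$.

Given $y\in\bbr$, we can therefore pick $z\in[y,y+L]\setminus S$. Then $v(t,z)\ge\delta$ for all $t<T$, and \eqref{Gy} yields
\[
m(v(t,y))\le G(t,y)\le G(t,z)+\sqrt L\,\|G_y(t)\|\le m(\delta)+TP(\delta)+C\sqrt L.
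\]
This proves the claim, because $m(v)\to\infty$ as $v\to0$.
\end{proof}

\subsection{Lower bound for the density}
Let $b(v)=\gamma v^{\alpha-\gamma}$, so that $P_y=b\,m_y$. Since $\gamma\ge\alpha$, both $b$ and $m$ are nonincreasing in $v$. Hence
\beq\label{convex}
0<b\le b(\underline v),\qquad P_{yy}=b\,m_{yy}+b'(v)m'(v)v_y^2\ge b\,m_{yy}.
\eeq

\begin{proposition}\label{prop:lower}
There is a constant $\lambda>0$ such that $v\le e^{\lambda t}\sup v_0$ on $[0,T)\times\bbr$.
\end{proposition}

\begin{proof}
Let $q=v_t+m_{yy}$. Differentiating \eqref{key} in $y$ gives $q=q_0-\int_0^tP_{yy}\,ds$, where $q_0=U_0'+m_0''$ is bounded. So, by \eqref{convex},
\[
q_t\le-b\,m_{yy}=b\,v_t-b\,q.
\]
Put $B=\int_{\underline v}^vb(s)\,ds$, so that $0\le B\le b(\underline v)v$. (Up to a constant, $q-B$ is the effective pressure of \cite{BH}.) For each fixed $y$,
\[
(q-B)_t\le-b\,q\le-b\,(q-B),
\]
and therefore $q-B\le\|q_0\|_\infty$. With $\lambda=1+b(\underline v)+\|q_0\|_\infty/\underline v$, this gives
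\beq\label{sub}
v_t+m_{yy}<\lambda v.
\eeq

Suppose that $e^{-\lambda t}v$ exceeds $\sup v_0$ somewhere in $[0,T']\times\bbr$, with $T'<T$. Since $v-v_0\in C([0,T'];H^1)$, it tends to $0$ as $|y|\to\infty$, uniformly in $t\le T'$. So $e^{-\lambda t}v$ attains its maximum over the strip, at a point with $t>0$. There $v_t\ge\lambda v$. Also $m_{yy}\ge0$ there, because $m(v(t,\cdot))$ has a minimum. This contradicts \eqref{sub}.
\end{proof}

\subsection{Bounds for the first derivatives}

\begin{proposition}\label{prop:H1}
For all $t<T$, we have $\|v_y(t)\|+\|U_y(t)\|\le C$.
\end{proposition}

\begin{proof}
We now know that $c\le v\le C$. By the definition of $G$,
\[
m_y=G_y-\int_0^tb\,m_y\,ds.
\]
So \eqref{Gy} and Gr\"onwall's lemma bound $m_y$ in $L^2$, and hence also $v_y=-m_y/a$.

Next, multiply $U_t=aU_{yy}+(a'(v)U_y-P'(v))v_y$ by $-U_{yy}$ and integrate. Using $\|U_y\|_\infty^2\le\|U_y\|\,\|U_{yy}\|$ and Young's inequality, we obtain
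\begin{align*}
\frac12\frac d{dt}\|U_y\|^2+c\|U_{yy}\|^2&\le C\big(1+\|U_y\|_\infty\big)\|v_y\|\,\|U_{yy}\|\\
&\le c\|U_{yy}\|^2+C\big(1+\|U_y\|^2\big).
\end{align*}
Gr\"onwall's lemma then bounds $\|U_y\|$.
\end{proof}

\subsection{Conclusion}\label{sec:end}
If $T^*$ were finite, Propositions \ref{prop:upper}, \ref{prop:lower} and \ref{prop:H1} with $T=T^*$ would contradict \eqref{crit}. So $T^*=\infty$, and \eqref{reg} holds for every $T$. It remains to change variables.

\smallskip
\noindent\emph{Existence.} Define $\rho(t,X)=1/v$ and $u(t,X)=U$. The Lagrangian derivatives $\partial_t$ and $\partial_y$ become $\partial_t+u\partial_x$ and $\rho^{-1}\partial_x$, so \eqref{L} becomes \eqref{NS}. The bounds on $\rho$ are Propositions \ref{prop:upper} and \ref{prop:lower}.

For $1\le j\le k+1$, the function $(v^{-1}\partial_y)^jU$ is a linear combination of terms
\[
v^{-n}\,\partial_y^iU\,\partial_y^{l_1}v\cdots\partial_y^{l_r}v,\qquad i,l_1,\dots,l_r\ge1,\quad i+l_1+\dots+l_r=j.
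\]
In each term, a derivative of highest order is controlled in $L^2$ by \eqref{reg}. The other derivatives have order at most $k-1$, so they are bounded. The same applies with $1/v$ in place of $U$, for $j\le k$. Since $dx=v\,dy$, we obtain
\[
\rho_x,u_x\in L^\infty(0,T;H^{k-1}),\qquad u_x\in L^2(0,T;H^k).
\]
As $u$ is bounded, \eqref{NS} now gives $\rho_t,u_t\in L^\infty(0,T;L^2)$. Thus $\rho-\rho_0$ and $u-u_0$ lie in $L^\infty(0,T;L^2)$, and \eqref{class} follows.

\smallskip
\noindent\emph{Uniqueness.} Let $(\rho,u)$ be any solution satisfying \eqref{class} with the given data. On $[0,T]$, $u$ is bounded and Lipschitz in $x$. So $X_t=u(t,X)$, $X(0)=X_0$, defines maps $X(t,\cdot)$ that are uniformly bi-Lipschitz. The continuity equation gives $\rho(t,X)X_y=1$, so $\rho$ is bounded away from zero. Then $v=1/\rho(t,X)$ and $U=u(t,X)$ solve \eqref{L}, and $U_y,U_t\in L^\infty(0,T;H^1)$ because $k\ge3$. In particular $U_y\in Z_T$. By Proposition \ref{prop:local}, $(v,U)$ is the solution constructed above. It determines $X=X_0+\int_0^tU\,ds$, and hence $(\rho,u)$. Theorem \ref{thm:main} is proved. \qed

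\appendix

\section{Proof of Proposition \ref{prop:local}}\label{app}

We use a contraction, as is usual in Lagrangian coordinates (see, e.g., \cite{Da}). In terms of $g=U_y\in Z_T$, the system \eqref{L} is equivalent to
\beq\label{g}
g_t=\big(a(v)g-P(v)\big)_{yy},\qquad v=v_0+\int_0^tg\,ds,\qquad g(0)=U_0'.
\eeq
The velocity is recovered as $U=U_0+\int_0^t(a(v)g-P(v))_y\,ds$.

Note that $\cA$ is a Banach algebra, that $H^1$ embeds in $\cA$, and that $\|fg\|_{H^1}\le C\|f\|_\cA\|g\|_{H^1}$. By the binomial series, each real power $v\mapsto v^s$ is smooth on the open subset $\{\inf v>0\}$ of $\cA$, or of $C([0,T];\cA)$. Its derivative is multiplication by $sv^{s-1}$. Below, $T\le1$, and constants depend only on $M,\alpha,\gamma$.

\medskip
\noindent{\bf Step 1) The linear problem.} Let $a_0=a(v_0)$. For $f\in L^2$ and $F\in L^2(0,T;L^2)$, the problem
\[
g_t-(a_0g)_{yy}=F_y,\qquad g(0)=f,
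\]
has a unique solution $g=\cS(f,F)\in Z_T$, and for some constant $K\ge1$,
\beq\label{lin}
\|\cS(f,F)\|_{Z_T}\le K\big(\|f\|+\|F\|_{L^2L^2}\big).
\eeq
Indeed, multiplication by $a_0$ is an isomorphism of $Z_T$, and for $\sigma=a_0g$ the problem is the heat equation $a_0^{-1}\sigma_t-\sigma_{yy}=F_y$. Recall the theorem of J.-L. Lions \cite[Theorem 10.9]{Br}. Let $V\subset H\subset V'$ be a Hilbert triple, and let $\Lambda:V\to V'$ be bounded and linear, with $\langle\Lambda\phi,\phi\rangle\ge c\|\phi\|_V^2-C\|\phi\|_H^2$. Then, for each $\ell\in L^2(0,T;V')$ and each initial value in $H$, the equation $\sigma_t+\Lambda\sigma=\ell$ has a unique solution in $C([0,T];H)\cap L^2(0,T;V)$. We apply this with $V=H^1$, $H=L^2(dy/a_0)$ and $\langle\Lambda\phi,\psi\rangle=\int\phi'\psi'\,dy$. Testing with $\sigma$ gives
\[
\frac d{dt}\int_\bbr\frac{\sigma^2}{a_0}\,dy+\|\sigma_y\|^2\le\|F\|^2,
\]
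which implies \eqref{lin}.

\medskip
\noindent{\bf Step 2) Existence and uniqueness.} Write $\tau_hf=f(\cdot+h)$, and define
\[
\Phi(h,g)=\cS\big(\tau_hU_0',\,F(h,g)\big),
\]
where
\[
F(h,g)=\big((a(v)-a_0)g-P(v)\big)_y,\qquad v=\tau_hv_0+\int_0^tg\,ds.
\]
The coefficient $a_0$, and hence $\cS$, is the same for all $h$. It cancels from the equation $g=\Phi(h,g)$, which is exactly \eqref{g} with the data $(\tau_hv_0,\tau_hU_0)$.

Take $h=0$, and let $g,\hat g$ lie in the closed ball of radius $R=K(M+2)$ in $Z_T$. The corresponding $v,\hat v$ satisfy
\[
\sup_{t\le T}\|v-v_0\|_\cA\le C\sqrt T,\qquad \sup_{t\le T}\|v-\hat v\|_\cA\le C\sqrt T\,\|g-\hat g\|_{Z_T}.
\]
For small $T$ they stay in the convex set $\{\|v\|_\cA\le2M,\ v\ge1/(2M)\}$, on which $a$ and $P$ are bounded and Lipschitz as maps into $\cA$. The product estimate then gives
\[
\|F(0,g)\|_{L^2L^2}\le C\sqrt T,\qquad \|F(0,g)-F(0,\hat g)\|_{L^2L^2}\le C\sqrt T\,\|g-\hat g\|_{Z_T}.
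\]
Choose $T$ so that also $KC\sqrt T\le1/2$. By \eqref{lin}, $\Phi(0,\cdot)$ maps the ball into its interior, with Lipschitz constant $1/2$. Its fixed point $g_*$ gives a strong solution.

For any strong solution, $\|g\|_{Z_{T'}}\to\|U_0'\|<R$ as $T'\to0$. The contraction works on every shorter interval, so $g=g_*$ for small times. Repeating this from the last time up to which two solutions agree proves uniqueness.

\medskip
\noindent{\bf Step 3) Higher regularity.} Let $v_0',U_0'\in H^{k-1}$. Then $h\mapsto(\tau_hv_0,\tau_hU_0')$ is of class $C^{k-1}$ with values in $\cA\times L^2$. So $\Phi$ is $C^{k-1}$ near $(0,g_*)$, and $D_g\Phi(0,g_*)$ has norm at most $1/2$. By the implicit function theorem, the solutions of $g=\Phi(h,g)$ near $(0,g_*)$ form the graph of a $C^{k-1}$ function of $h$.

By translation invariance, $\tau_hg_*$ solves this equation, and $\tau_hg_*\to g_*$ in $Z_T$ as $h\to0$. Hence $h\mapsto\tau_hg_*\in Z_T$ is $C^{k-1}$ near $0$. Its $j$-th derivative at $0$ is the distribution $\partial_y^jg_*$, which thus belongs to $Z_T$ for $j\le k-1$. In other words,
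\[
U_y=g_*\in C([0,T];H^{k-1})\cap L^2(0,T;H^k).
\]
Since $v-v_0=\int_0^tg_*\,ds$ and $U-U_0\in C([0,T];L^2)$, this gives \eqref{reg}. \qed

\end{document}
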